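# Partial Measurements Increase the Capacity of Linear Optical Receivers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study communication over the pure-loss optical channel when the receiver may measure part of the light, store the rest, and decide later how to measure it. Rosati, Mari and Giovannetti proved that adaptive interferometers cannot improve on single-mode receivers if each mode is measured only once. They left open whether partial measurements help. We show that they do, at every photon number and for every set of detectors that includes displaced on-off detection. The method adapts the side information vending machine of Permuter and Weissman: part of the codeword is decoded early and steers the measurement of the stored light, at no cost in rate. As the photon number tends to zero, beam splitters and on-off detectors gain $\log_2(4/3)\approx0.415$ bit per photon over every single-mode measurement, including nonlinear ones. No receiver built from linear optics and photon counting gains more than $\log_2(e/2)\approx0.443$ bit per photon.

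## I. Introduction

How much information laser light delivers depends on how it is measured. With $E$ received photons per mode and arbitrary joint quantum measurements, the capacity of the pure-loss channel is $g(E)=(1+E)\log(1+E)-E\log E$ [2]. Practical receivers consist of beam splitters, local oscillators and photodetectors, with later settings depending on earlier outcomes. Can such a receiver gain anything by treating the modes jointly?

Take pulse position modulation (PPM) as an example. At a given $E$, long frames make each click more informative. They also have stronger pulses, and all the light of a pulse after its first click is wasted. A receiver might hope to start with short frames and merge them into longer ones as their light is used up. To merge two pulses, however, it must know their relative position, which is part of the message.

The known results are negative. Chung, Guha and Zheng [3] showed that a class of coherent-feedback receivers matches direct detection up to $O(E)$, and conjectured that general linear optics does no better. Rosati, Mari and Giovannetti [4] allowed adaptive interferometers and arbitrary single-mode measurements, and proved that the rate is exactly the single-mode capacity. Their proof requires each measurement to destroy its mode. Ancillary modes that interact with several signal modes make partial measurements possible, and [4] leaves open whether these raise the rate. It records that the revised version of [3] conjectures that they do not.

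We settle this question with an idea from source coding. In the vending machine problem of Permuter and Weissman [1], a decoder takes an action $A$ that determines its side information $Y$ about a source $X$. The optimal lossless rate is
$$\min_{P_{A|X}}\big[I(X;A)+H(X|Y,A)\big]=H(X)-\max_{P_{A|X}}I(X;Y|A).$$
The bits that name the action also describe the source, so the encoder steers the decoder for free. This can beat the greedy choice of one best action. For us, the actions are optical settings and the side information is the record of clicks.

Section II turns this idea into a channel coding theorem with several rounds. Section III proves that partial measurements strictly increase capacity at every $E>0$. Section IV determines the gain at small $E$ to within $0.02$ nat per photon. The conjecture of [3] turns out to be right at its $O(E)$ resolution, but the $O(E)$ term itself is strictly improved. Section V lists what remains open.

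The closest earlier scheme is Shor's [5], which combines partial measurements with a layered code for three symmetric states in three dimensions. Guha's Hadamard receiver [6] merges pulses with a fixed interferometer. It beats symbol-by-symbol detection of binary phase modulation, but it falls under the theorem of [4]. Testing candidates one at a time, as we do in Section III, follows the sequential decoders discussed in [7], although our tests need only linear optics. The second-order term for direct detection is due to Wang and Wornell [8], and the constant term for PPM appears in [9].

## II. A Vending Machine at the Receiver

Logarithms are natural unless marked otherwise, $h_b$ is the binary entropy function, and $U^t=(U_1,\dots,U_t)$. We write $\mathbb E$ for expectation and $L=\log(1/E)$. The coherent state of amplitude $x\in\mathbb C$ is $|x\rangle$, and $\preceq$ is the semidefinite order.

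### A. The Setup

We absorb the channel loss into $E$, so a codeword $x^n$ arrives as the product of the states $|x_i\rangle$. A *toolbox* $\mathcal D$ is a set of single-mode measurements that contains on-off detection and is closed under a preceding displacement. The set of all single-mode measurements is one example.

A *multi-pass receiver* holds the received modes in a lossless register. It performs a bounded number of the following steps, each chosen from the earlier outcomes:

- append a vacuum mode;
- apply an interferometer and a displacement, which map the amplitude vector $\alpha$ to $\mathsf U\alpha+b$ with $\mathsf U$ unitary;
- measure one mode with an element of $\mathcal D$ and discard it.

There is no feedback to the transmitter. A rate $R$ is achievable if, for every $\eta>0$ and all large $n$, some code and receiver have at least $e^{n(R-\eta)}$ codewords, each of energy $\|x^n\|^2\le n(E+\eta)$, and error probability at most $\eta$. The supremum of achievable rates is $C^{\mathcal D}(E)$. We write $C_{\rm lin}(E)$ when the only detectors are photon counters.

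The benchmark is the single-mode capacity
$$C_1^{\mathcal D}(E)=\sup I(X;Y|Q).$$
Here $(Q,X)$ is finite-valued with $\mathbb E|X|^2\le E$. The time-sharing variable $Q$ selects a measurement in $\mathcal D$, and $Y$ is a finite-valued function of its outcome on $|X\rangle$. As usual, the restriction to finite values loses nothing. By [4], receivers that never append a vacuum mode cannot exceed $C_1^{\mathcal D}(E)$.

### B. The Rate of a Steered Protocol

A *protocol* on $m$ modes consists of a finite-valued label $X$, a field $\alpha(X)\in\mathbb C^m$, and functions $U_1,\dots,U_r$ of $X$ called *hints*. In round $t$ the receiver is shown $U_t$ and then performs some steps, with outcome $Z_t$. Define
$$J=\sum_{t=1}^r I(X;Z_t\mid U^t,Z^{t-1}).$$

**Theorem 1.** *If $\mathbb E\|\alpha(X)\|^2\le mE$, then $C^{\mathcal D}(E)\ge J/m$.*

*Remark:* No side channel is needed for the hints. For $r=1$, $J$ is the term $I(X;Y|A)$ of [1]. The proof uses the standard passage from source codes to channel codes [11].

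*Proof:* Put $U_{r+1}=X$ and $H_t=H(U_t|U^{t-1},Z^{t-1})$. The chain rule gives
$$J=H(X)-\sum_{t=1}^{r+1}H_t.\tag{1}$$

Take $k$ independent copies of the protocol and fix $\eta>0$. By the Slepian–Wolf theorem [10], the $k$ copies of $U_t$ can be mapped to one of at most $e^{k(H_t+\eta)}$ bins and recovered, with vanishing error probability, from the bin index and the copies of $(U^{t-1},Z^{t-1})$.

A receiver that knows the $r+1$ bin indices can therefore decode the hints of each round and then act on them. Its run agrees with the protocol until the first decoding error. Hence it recovers all the labels with error probability $\varepsilon_k\to0$.

Call a label sequence *good* if it has probability at most $e^{-k(H(X)-\eta)}$, energy at most $km(E+\eta)$, and conditional error probability at most $\sqrt{\varepsilon_k}$. For large $k$ the good sequences have total probability at least $1/2$, so there are at least $\frac12e^{k(H(X)-\eta)}$ of them. By (1), at least $\frac12e^{k(J-(r+2)\eta)}$ good sequences share all their bin indices. Use these as the codebook and build the indices into the receiver. Other block lengths are reached by padding with vacuum. ∎

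### C. Example: Merging Two Frames

A *frame* of size $M$ has a label $(j,s)\in\mathbb Z_M\times\{\pm1\}$. Its field is $s\sqrt N$ in mode $j$ and vacuum elsewhere. Take two frames with independent uniform labels $(j,s)$ and $(j',s')$, and let $N=ME$.

The receiver splits off half the light of each frame and detects it. Each half clicks with probability $p=1-e^{-N/2}$. If exactly one frame clicks, the receiver immediately detects the other half of the silent frame. Only then does it take the hint, which is the *offset* $\Delta=j-j'$.

If both frames were silent, the receiver combines mode $i$ of the first with mode $i-\Delta$ of the second on a balanced beam splitter, for every $i$. The two stored half-pulses leave through a single port, with amplitude $s\sqrt N$. The result is a frame of size $2M$ and energy $N$, with label
$$\big((j,ss'),\,s\big).\tag{2}$$
The receiver detects this frame. Per transmitted photon, the protocol yields
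$$\Big(1-\tfrac58N+O(N^2)\Big)\log M+\tfrac12\log2+O(N),$$
compared with $(1-\frac12N+O(N^2))\log M$ for PPM. Optimizing $N$ in each expression gives a gain of $\log(4\sqrt2/5)\approx0.12$ nat per photon as $E\to0$.

In the code of Theorem 1, the offsets form a low-rate erasure code. The rare pairs in which both frames click suffice to decode all of them. The timing matters: once the offset is known, the partner of a frame that clicked has no position left to reveal, so it must be measured first.

## III. A Strict Gain at Every Energy

**Theorem 2.** *For every toolbox $\mathcal D$ and every $E>0$,*
$$C^{\mathcal D}(E)>C_1^{\mathcal D}(E).$$

The receiver will store a fraction $\epsilon$ of the light, which costs $O(\epsilon)$ in rate. It will use that light to test guesses, which gains order $\epsilon\log(1/\epsilon)$. We first show that every good single-mode scheme leaves enough uncertainty to guess at.

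Write $c=C_1^{\mathcal D}(E)$, so that $0<c\le g(E)$. Fix $\rho$ so large that $p_0=E/\rho^2\le1/2$ and $h_b(p_0)+p_0\,g(E/p_0)\le c/4$. Put $V=e^{-4\rho^2}g^{-1}(c/4)>0$.

**Lemma 1.** *Let $(Q,X,Y)$ be a single-mode scheme with $\mathbb E|X|^2\le E$ and $I(X;Y|Q)\ge c/2$. Put $S=(Q,\,X\mathbf 1\{|X|>\rho\})$ and $\xi=X-\mathbb E[X|S,Y]$. Then*
$$|\xi|\le2\rho,\qquad \operatorname{Var}(X|S,Y)\le\rho^2,\qquad \mathbb E|\xi|^2\ge V.$$

*Proof:* Given $S$, the input is either known or confined to the disc $|x|\le\rho$. This proves the first two claims.

By the Holevo bound [2], applied after a displacement, coherent states of variance $v$ convey at most $g(v)$. Since $P(|X|>\rho)\le p_0$, $g$ is concave, and $p\,g(E/p)$ increases in $p$,
$$I(S;Y|Q)\le h_b(p_0)+p_0\,g(E/p_0)\le c/4.$$
Therefore $c/4\le I(X;Y|S)\le g(\mathbb E\operatorname{Var}(X|S))$.

Now condition on a value of $S$ for which $|X|\le\rho$, and let $P$ denote the conditional laws. The conditional mean of $|\xi|^2$ is
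$$\frac12\sum_{x,x'}P(x)P(x')|x-x'|^2\sum_y\frac{P(y|x)P(y|x')}{P(y)}.$$
By Cauchy–Schwarz, the inner sum is at least
$$\Big(\sum_y\sqrt{P(y|x)P(y|x')}\Big)^2\ge|\langle x|x'\rangle|^2=e^{-|x-x'|^2}\ge e^{-4\rho^2}.$$
Hence $\mathbb E|\xi|^2\ge e^{-4\rho^2}\,\mathbb E\operatorname{Var}(X|S)\ge V$. ∎

*Proof of Theorem 2:* For $0<\epsilon\le1/4$, set
$$\theta=\frac{\epsilon}{1-\epsilon},\qquad B=\frac1{4\theta\rho^2},\qquad m=\Big\lceil\frac4{\theta V}\Big\rceil,$$
and take $\epsilon$ small enough that $B\ge8$. Time-sharing with vacuum gives a single-mode scheme with $\mathbb E|X|^2\le(1-\epsilon)E$ and $I(X;Y|Q)\ge(1-2\epsilon)c$. Lemma 1 applies to it.

**The protocol.** The label is $m$ independent copies $(Q^m,X^m)$, and the field is $X^m/\sqrt{1-\epsilon}$.

The first hint is $Q^m$. The receiver splits off a fraction $1-\epsilon$ of each mode and measures it, obtaining $Y^m$. It stores the field $\sqrt\theta X^m$.

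The second hint is $S^m$. Let $\pi$ be the posterior law of $X^m$ given $(S^m,Y^m)$, and let $\bar x$ be its mean. The receiver displaces the stored field to $\sqrt\theta\,\xi$, where now $\xi=X^m-\bar x$.

Give each candidate $x$ with $\pi(x)>0$ the deadline
$$\tau(x)=\max\Big\{0,\Big\lceil\log_2\frac1{B\pi(x)}\Big\rceil\Big\}.$$
A fixed table assigns to every input sequence a bit string at least as long as the largest possible deadline. The remaining hints are the bits of the string of $X^m$, one per round.

After seeing $t\ge0$ bits, the receiver tests in turn each candidate $x$ that has $\tau(x)=t$ and agrees with those bits. To test $x$, it takes the component of $x-\bar x$ orthogonal to all previously tested vectors and applies an on-off detector to that mode. If the component is zero, it does nothing. The true sequence is always tested.

Let $\mathcal S$ be the event that $\tau(X^m)\ge1$ and the first click occurs in the test of $X^m$.

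**Probability of $\mathcal S$.** Draw a table $\mathsf h'$ and a string $w$ uniformly and independently. Assign $w$ to $X^m$, and assign $\mathsf h'(x)$ to every other $x$. The resulting table is uniform and independent of $(X^m,S^m,Y^m)$.

Let $\mathcal F$ be the set of all candidates $x$ for which $\mathsf h'(x)$ agrees with $w$ on the first $\tau(x)$ bits. It contains every false candidate that is tested. Given $(S^m,Y^m)$, it is independent of $X^m$, and
$$\mathbb E|\mathcal F|=\sum_x2^{-\tau(x)}\le B.$$
Let $P$ project onto the span of $\{x-\bar x:x\in\mathcal F\}$. The conditional covariance of $\xi$ is diagonal with entries at most $\rho^2$, so $\mathbb E\|P\xi\|^2\le\rho^2B$.

The tests before the true one receive total energy at most $\theta\|P\xi\|^2$. Together with the true test they receive exactly $\theta\|\xi\|^2$. If $\tau(X^m)=0$, then $X^m\in\mathcal F$ and $P\xi=\xi$. Therefore
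$$P(\mathcal S)\ge\mathbb E\big[e^{-\theta\|P\xi\|^2}-e^{-\theta\|\xi\|^2}\big]\ge1-\theta\rho^2B-(1-\theta V/2)^m\ge\frac12.$$
Here we used $\theta|\xi_i|^2\le1$, the independence of the $\xi_i$, and $e^{-u}\le1-u/2$ on $[0,1]$. Fix a table for which $P(\mathcal S)\ge1/2$.

**The rate.** Consider two sequential predictors of the hints from the third onward, including the final label in (1).

- The first uses $\pi$ and ignores the tests. It assigns the true sequence of hints probability $\pi(X^m)$.
- The second predicts uniformly until the first click, and afterwards predicts the hints of the candidate that clicked. On $\mathcal S$ it assigns probability $2^{-\tau(X^m)}\ge B\pi(X^m)/2$.

Their equal mixture is again a sequential predictor, and its expected log-loss bounds the sum of the conditional entropies. Thus
$$\sum_{t\ge3}H_t\le H(X^m|S^m,Y^m)+\log2-\tfrac12\log(B/2).$$
Also $H_1=H(Q^m)$ and $H_2=H(S^m|Q^m,Y^m)$. By (1), $J\ge mI(X;Y|Q)+\frac12\log(B/8)$, and Theorem 1 gives
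$$C^{\mathcal D}(E)\ge c-2\epsilon c+\frac{\log(B/8)}{2m}.$$
As $\epsilon\to0$, the last term is asymptotic to $\frac V8\,\epsilon\log(1/\epsilon)$. Since $V$ does not depend on $\epsilon$, this term eventually exceeds $2\epsilon c$. ∎

## IV. The Photon-Starved Case

The gain in the preceding proof is tiny. As $E\to0$, repeating the merge of Section II-C gives a constant gain per photon, and that constant is nearly optimal.

**Theorem 3.** *For every toolbox $\mathcal D$, as $E\to0$,*
$$\frac{C_1^{\mathcal D}(E)}E=L-\log L+\log\frac2e+o(1).$$

**Theorem 4.** *As $E\to0$,*
$$L-\log L+\log\frac8{3e}-o(1)\ \le\ \frac{C_{\rm lin}(E)}E\ \le\ L-\log L+o(1).$$
*The lower bound uses only beam splitters and on-off detectors.*

The gain over all single-mode measurements thus lies between $\log(4/3)\approx0.288$ and $\log(e/2)\approx0.307$ nat per photon.

Both converses use the next lemma. Its first step is the one behind the variational formula for measured relative entropy [12]. We use the operator monotonicity of the square root and the logarithm, and the operator Jensen inequality for the logarithm [13].

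**Lemma 2.** *Let finitely many matrices $\Pi_y\succeq0$ on $\mathbb C\oplus\mathbb C^d$ sum to $I$, and let $\ell_y\ge0$. Denote the diagonal blocks of $\omega=\sum_y\ell_y\Pi_y$ by $a\in\mathbb R$ and $T$. Then for every $z=(\beta,\phi)$,*
$$\sum_yz^*\Pi_yz\,\log\ell_y\le|\beta|^2(a-1)+2\phi^*\log(2I+T^{1/2})\phi.$$

*Proof:* By a limiting argument we may assume that all $\ell_y>0$. Jensen's inequality gives $\sum_y\Pi_y\log\ell_y\preceq2\log\omega^{1/2}$. Write
$$\omega^{1/2}=\begin{pmatrix}b&\nu^*\\ \nu&R\end{pmatrix}.$$
Then $b^2+\|\nu\|^2=a$ and $R^2\preceq T$. Hence $b+\frac12\|\nu\|^2\le\frac{1+a}2$ and $R\preceq T^{1/2}$. Since $2|\beta\,\nu^*\phi|\le\frac12\|\nu\|^2|\beta|^2+2\|\phi\|^2$ for all $(\beta,\phi)$,
$$\omega^{1/2}\preceq\operatorname{diag}\Big(\frac{1+a}2,\ 2I+T^{1/2}\Big).$$
Take logarithms and use $2\log\frac{1+a}2\le a-1$. ∎

We also need the following inequality, for $b,\delta>0$ and $s\ge0$:
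$$2\log(b+s)-\delta s^2\le\log(1/\delta)-1+2b\sqrt\delta.\tag{3}$$
It follows by applying $\log u\le u-1$ to $u=\sqrt\delta\,(b+s)$ and completing the square.

### A. Single-Mode Receivers

*Proof of Theorem 3:*

**Achievability:** Use on-off keying with pulse energy $N=2/L$ and pulse probability $E/N$. The clicks alone contribute $\frac EN(1-e^{-N})\log(N/E)$ to the mutual information. This has the stated expansion.

**Converse:** Let $\epsilon=L^{-1/2}$. In the photon number basis, define
$$\gamma=(1-E)|0\rangle\langle0|+E\sum_{k\ge1}(1-\epsilon)\epsilon^{k-1}|k\rangle\langle k|.$$
For a measurement $\{\Pi_y\}$, let $D(x)$ be the relative entropy between its outcome laws on $|x\rangle$ and on $\gamma$. Then $I(X;Y|Q)\le\mathbb ED(X)$, where the measurement may depend on $Q$. Clearly $D(0)\le-\log(1-E)\le E/(1-E)$.

For $x\ne0$, put $N=|x|^2$ and $p=1-e^{-N}$. Write $|x\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|\chi\rangle$, where $\chi$ is a unit vector orthogonal to the vacuum. By Cauchy–Schwarz,
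$$\gamma\succeq(1-E)|0\rangle\langle0|+\theta|\chi\rangle\langle\chi|,$$
where
$$\frac1\theta=\langle\chi|\gamma^{-1}|\chi\rangle=\frac{\epsilon(e^{N/\epsilon}-1)}{E(1-\epsilon)(e^N-1)}\le\frac{e^{N/\epsilon}}{E(1-\epsilon)}.$$

Let $\ell_y$ be the likelihood ratio, so that $\operatorname{tr}\big(\gamma\sum_y\ell_y\Pi_y\big)=1$. Compress the measurement to the span of $|0\rangle$ and $|\chi\rangle$. In the notation of Lemma 2, $(1-E)a+\theta T\le1$. With $\delta=(1-p)\theta/p$, the lemma gives
$$D(x)\le\frac E{1-E}+p\big[2\log(2+\sqrt T)-\delta T\big].$$
Decreasing $\delta$ can only increase the bracket, so we may apply (3) with $\min\{\delta,e^{-L/2}\}$. Uniformly in $N$, the bracket is at most
$$\max\big\{L/2,\ L-1+\log N+(1+\sqrt L)N\big\}+o(1).$$

Fix $\eta>0$. Put $\mu=L-\log L+\log2-2+\eta$ and $\nu=\mu/2-1-\sqrt L$. We have $\log N\le\nu N-1-\log\nu$ and $\log\nu=\log(L/2)+o(1)$. For small $E$, the bracket is therefore at most $\mu(1+N/2)$ for every $N$.

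Finally, $p(1+N/2)\le N$, so $D(x)\le E/(1-E)+\mu|x|^2$. Averaging gives $C_1^{\mathcal D}(E)/E\le\mu+1+o(1)$. Let $\eta\to0$. ∎

### B. Lower and Upper Bounds for Linear Optics

*Proof of Theorem 4:*

**Achievability:** Fix $r$, let $N=ME$, and put $p=1-e^{-N/2}$. Place $2^r$ frames of size $M$, with independent uniform labels, at the leaves of a binary tree. Define the labels of the internal nodes by (2), so that a node at level $t$ has $2^tM$ positions.

The labels of two siblings are in bijection with their offset and their parent's label. Hence the labels at each level are independent, uniform, and independent of all lower offsets.

Initially all leaves are *live*. For $t=0,\dots,r$ the receiver proceeds as follows:

1. It detects half the light of each live frame at level $t$. If a frame clicks, its other half is discarded.
2. If two siblings are both live and silent, it stores their other halves. For every other live silent frame, it detects the other half at once.
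3. If $t<r$, it takes all the level-$t$ offsets as the next hint. It merges each stored pair into a live parent, whose pulse energy is again $N$.

Whether a detected half clicks is independent of all labels. Clicks in other subtrees say nothing about a live frame. Its position is therefore conditionally uniform whenever it is measured. Each detected half at level $t$ contributes $p\log(2^tM)$ to $J$.

A node is live exactly when all its descendants were silent. The expected number of live frames at level $t$ is thus
$$a_t=2^{r-t}(1-p)^{2^{t+1}-2}.$$
By conservation of energy, the numbers of detected and discarded halves sum to $2^{r+1}$. The expected number discarded is $p\sum_ta_t\le2^{r+1}p$. Consequently
$$J\ge2^{r+1}p(1-p)\log M+p\log2\sum_{t=0}^rt\,a_t.$$

Choose $M=\lceil4/(3LE)\rceil$. Then $2p(1-p)/N=1-\frac34N+O(N^2)$ and $\frac34N\log M\to1$. The protocol uses $2^rM$ modes, so Theorem 1 yields
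$$\frac{C_{\rm lin}(E)}E\ge\frac J{2^rN}\ge L-\log L+\log\frac43-1+\frac{\log2}2\sum_{t=0}^rt2^{-t}-o(1).$$
The sum tends to $2$ as $r\to\infty$, which proves the lower bound.

**Converse:** We bound the information that remains available by a concave function of the posterior covariance of the stored field. As in [3], we follow the posterior through an infinitesimal measurement.

Fix $0<\delta\le1/e$, and let $W$ be the Lambert function, defined by $W(u)e^{W(u)}=u$. Set
$$\varphi(\sigma)=W(\delta/\sigma),\qquad f_0(x)=\int_0^x\varphi(\sigma)\,d\sigma,$$
$$\kappa=\log(1/\delta)-1+6\sqrt\delta,\qquad f(x)=f_0(x)+\kappa x.$$
The function $f$ is increasing and concave, with $f(0)=0$.

The conjugate $\zeta(\mu)=\max_x[f_0(x)-\mu x]$ has maximizer $x=\delta e^{-\mu}/\mu$, so $\zeta'(\mu)=-\delta e^{-\mu}/\mu$ and $\zeta(\infty)=0$. It follows that $\zeta(\mu)\le\delta e^{-\mu}/\mu$ and that $\zeta(\mu)+\delta\log\mu$ is increasing.

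**Lemma 3.** *Let $\alpha$ be a finite-valued random vector with centered version $\tilde\alpha$ and covariance $\Sigma$. For a vector $w$, put $\lambda=|w^*\alpha|^2$, and suppose that $q=\mathbb E\lambda>0$. Let $\ell=\lambda/q$ and $\Gamma=\mathbb E[\ell\tilde\alpha\tilde\alpha^*]$. With all matrices restricted to the range of $\Sigma$,*
$$\mathbb E[\lambda\log\ell]\le w^*\Sigma f'(\Sigma)w+q\,\mathcal B,$$
*where*
$$\mathcal B=\operatorname{tr}f(\Sigma)+\operatorname{tr}\big[f'(\Sigma)(\Gamma-\Sigma)\big]-\operatorname{tr}f(\Gamma).$$

*Proof:* The case $\Sigma=0$ is trivial. Otherwise put $F=\varphi(\Sigma)$, so that $\Sigma Fe^F=\delta I$, and put $v=w^*\Sigma w\le q$. Let $d\ge1$ be the least number with $F^{1/2}\Gamma F^{1/2}\preceq\delta dI$.

The random vector $u=(1,\Sigma^{-1/2}\tilde\alpha)$ satisfies $\mathbb E\,uu^*=I$. Also $\lambda=|z^*u|^2$ for $z=(\overline{w^*\mathbb E\alpha},\ \Sigma^{1/2}w)$. Apply Lemma 2 to the matrices $P(u)\,uu^*$. Here $a=\mathbb E\ell=1$ and $T=\Sigma^{-1/2}\Gamma\Sigma^{-1/2}\preceq de^F$. Hence $2I+T^{1/2}\preceq(2+\sqrt d)e^{F/2}$, and
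$$\mathbb E[\lambda\log\ell]\le w^*\Sigma Fw+2v\log(2+\sqrt d).\tag{4}$$

For any $F'\succ0$, concavity of $f_0$ in an eigenbasis of $F'$ gives
$$\operatorname{tr}f_0(\Gamma)\le\operatorname{tr}F'\Gamma+\operatorname{tr}\zeta(F').$$
Equality holds for the pair $(\Sigma,F)$. The linear part of $f$ cancels in $\mathcal B$, so
$$\mathcal B\ge\operatorname{tr}[(F-F')\Gamma]-\operatorname{tr}\zeta(F')+\operatorname{tr}\zeta(F).$$

Choose $F'=F^{1/2}\big(I-(1-1/d)yy^*\big)F^{1/2}$, where $y$ is a top unit eigenvector of $F^{1/2}\Gamma F^{1/2}$. The first term equals $\delta(d-1)$. Since $F'\preceq F$ and $\zeta+\delta\log$ is increasing,
$$\operatorname{tr}\zeta(F')-\operatorname{tr}\zeta(F)\le\delta\log\frac{\det F}{\det F'}=\delta\log d.$$
Thus $\mathcal B\ge\delta(d-1-\log d)\ge\delta(\sqrt d-1)^2\ge0$. By (3) with $b=3$, we have $2\log(2+\sqrt d)\le\kappa+\mathcal B$. Substitute this into (4) and use $v\le q$. ∎

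Now fix a code with a uniform message, and a receiver. Given the record so far, the register's amplitude vector $\alpha$ is a function of the message. Let $P$ be the posterior law of the message and $\Sigma$ the posterior covariance of $\alpha$. We claim that
$$G=H(P)-\operatorname{tr}f(\Sigma)$$
never decreases in expectation. Vacuum modes, interferometers and displacements leave $G$ unchanged, so only photon counting needs to be checked.

Suppose that mode 1 is counted, and put $\lambda=|\alpha_1|^2$. If $\lambda$ vanishes identically, there is nothing to prove. Otherwise realize the count as $K_1$, where $K_t$ is a Poisson process of rate $\lambda$. Given $K_t=k$, the posterior is $P_{t,k}\propto P\lambda^ke^{-t\lambda}$.

Define $G(t,k)$ from this posterior and the vector $(\sqrt{1-t}\,\alpha_1,\alpha_2,\dots)$. It is bounded and continuous on $[0,1]$, and it equals the value of $G$ before and after the count at the two endpoints. For $t<1$ the covariance has constant rank, so $G(t,k)$ is smooth in $t$.

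Use the notation of Lemma 3 under $P_{t,k}$, with $w=e_1/\sqrt{1-t}$. Then
$$\partial_tP_{t,k}=-q(\ell-1)P_{t,k},\qquad P_{t,k+1}=\ell P_{t,k},$$
$$\partial_t\Sigma=-\tfrac12(ww^*\Sigma+\Sigma ww^*)-q(\Gamma-\Sigma).$$
The covariance after a jump is $\preceq\Gamma$. The first two identities give
$$\partial_tH(P_{t,k})+q\big[H(P_{t,k+1})-H(P_{t,k})\big]=-\mathbb E[\lambda\log\ell].$$
Combining these facts with Lemma 3,
$$\partial_tG(t,k)+q\big[G(t,k+1)-G(t,k)\big]\ge-\mathbb E[\lambda\log\ell]+w^*\Sigma f'(\Sigma)w+q\mathcal B\ge0.$$
Marginally, $K_t$ is a birth process with the bounded rate $q$. Apply its forward equation, truncated at a level that tends to infinity. This shows that $\mathbb EG(t,K_t)$ is nondecreasing, which proves the claim.

Since $f\ge0$, the information in the entire record is at most the initial value of $\operatorname{tr}f(\Sigma)$. By concavity this is at most $nf(E+\eta)$. Fano's inequality gives $C_{\rm lin}(E)\le f(E)$.

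Finally, $f_0(E)=E\varphi(E)+\zeta(\varphi(E))\le E(\varphi(E)+1)$, and $\varphi(E)+\log\varphi(E)=\log(\delta/E)$. Hence, for every $E>0$,
$$\frac{C_{\rm lin}(E)}E\le L-\log W(\delta/E)+6\sqrt\delta.$$
Taking $\delta=L^{-2}$ gives $W(\delta/E)=L(1+o(1))$, which proves the upper bound. ∎

## V. Summary and Open Questions

Partial measurements strictly increase the capacity of adaptive optical receivers at every energy, which answers the question left open in [4]. The gain comes from decoding part of the codeword while some light is still stored, and choosing when to measure that light. At small energy, beam splitters and on-off detectors outperform every single-mode measurement by $\log(4/3)$ nat per photon.

We have not determined the exact constant in Theorem 4. It lies between $\log(8/3e)\approx-0.019$ and $0$. At moderate and large energies we have shown only that the gain is positive. Our schemes also assume ideal detectors and lossless storage during decoding, and we do not know how much of the gain survives loss in storage or thermal noise.

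## References

[1] H. Permuter and T. Weissman, "Source coding with a side information 'vending machine'," arXiv preprint, April 2009.

[2] V. Giovannetti, S. Guha, S. Lloyd, L. Maccone, J. H. Shapiro and H. P. Yuen, "Classical capacity of the lossy bosonic channel: the exact solution," *Phys. Rev. Lett.* 92, 027902, 2004.

[3] H. W. Chung, S. Guha and L. Zheng, "On capacity of optical communications over a lossy bosonic channel with a receiver employing the most general coherent electro-optic feedback control," arXiv:1610.07578.

[4] M. Rosati, A. Mari and V. Giovannetti, "The capacity of coherent-state adaptive decoders with interferometry and single-mode detectors," arXiv:1703.05701.

[5] P. W. Shor, "The adaptive classical capacity of a quantum channel, or information capacities of three symmetric pure states in three dimensions," *IBM J. Res. Dev.* 48, 115, 2004.

[6] S. Guha, "Structured optical receivers to attain superadditive capacity and the Holevo limit," *Phys. Rev. Lett.* 106, 240502, 2011.

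[7] M. M. Wilde, S. Guha, S.-H. Tan and S. Lloyd, "Explicit capacity-achieving receivers for optical communication and quantum reading," arXiv:1202.0518.

[8] L. Wang and G. W. Wornell, "A refined analysis of the Poisson channel in the high-photon-efficiency regime," arXiv:1401.5767.

[9] M. Jarzyna and K. Banaszek, "Efficiency of optimized pulse position modulation with noisy direct detection," arXiv:1709.00030.

[10] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory* 19, 471–480, 1973.

[11] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[12] M. Berta, O. Fawzi and M. Tomamichel, "On variational expressions for quantum relative entropies," *Lett. Math. Phys.* 107, 2239–2265, 2017.

[13] R. Bhatia, *Matrix Analysis*, Springer, 1997.
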